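\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tP}{\tilde{\mathcal{P}}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\DD}{\mathrm{D}}
\DeclareMathOperator{\Var}{Var}

\title{Integrability conditions for space--time stochastic integrals:\\
A short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

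\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Chong and Kl\"uppelberg for
integrability with respect to a space--time random measure. It rests on two
inequalities between a semimartingale and its characteristics, which come from
one stopping argument and are applied to simple integrands only. We also show
that the criterion as printed needs a correction, since drift can cancel in
space. We characterize both the proper and the extended class of integrands,
and thereby recover every valid assertion of the printed theorem under its
original hypotheses.
\end{abstract}

\section{Introduction}\label{s1}

Since the work of Bichteler and Jacod \cite{BJ}, integrals
\begin{equation}\label{integral}
\int_{\R\times E}H(t,x)\,M(\dd t,\dd x)
\end{equation}
of predictable functions have been available for arbitrary $L^0$-random
measures $M$. There are two classes of integrands. Roughly speaking, $H$ belongs
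to $L^{1,0}(M)$ if the integrals of $GH$ stay bounded in probability as $G(t,x)$
runs through the predictable functions with $|G|\le1$. For the extended class
$L^0(M)$, only multipliers $G(t)$ that do not depend on $x$ are tested.

Explicit conditions were obtained in \cite{RR} for deterministic integrands and
L\'evy bases, and in \cite{BGP,CS,JS,KW} when there is no space variable. Chong
and Kl\"uppelberg \cite[Theorem 4.1]{CK} treat predictable integrands and all
random measures with different times of discontinuity. They first compute the
characteristics of the integral process of a general integrand. This step uses
continuity of the characteristics in the semimartingale topology, a change of
measure that turns $M$ into an $L^2$-random measure, Fefferman's inequality and a
convergence theorem for bimeasures. They then estimate the four parts of the
canonical decomposition separately. For L\'evy bases, Riedle \cite{Ri} has
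recently developed another approach, which reduces the problem to deterministic
integrands by decoupling.

The purpose of this paper is to prove the general criterion without these tools.
We attach to a semimartingale $X$ a single increasing process $\Gamma^X$ built
from its characteristics, and we bound each of $X$ and $\Gamma^X$ in terms of the
other. When $X$ is the integral of a simple function, computing $\Gamma^X$ is a
matter of finite sums. The constants in the bounds are universal, so Fatou's
lemma and dominated convergence take care of all other integrands. The
characteristics of a general integral process are never needed. Apart from the
basic properties of \eqref{integral}, we use only textbook semimartingale
calculus, and no result proved in \cite{CK} is assumed.

One point has to be made at the outset: \emph{Theorem 4.1 of \cite{CK} is not
correct as printed}. Its drift condition is not necessary for $H\in L^0(M)$, and
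orthogonality of $M$ does not imply $L^0(M)=L^{1,0}(M)$. Both claims fail when $E$
has two points, see Example~\ref{counter}. The printed drift condition is the
right one for $L^{1,0}(M)$, whereas for $L^0(M)$ one must integrate over space
before taking absolute values. We prove both criteria, together with all the
remaining assertions of that theorem.

Several ingredients have a history. The stopping argument is a variant of
Lenglart's inequality \cite{Le}. Qualitative relations between the semimartingale
topology of \cite{Em} and predictable characteristics are well known, cf.\
\cite{Me}, \cite[Theorem 3.5]{BGP} and \cite[Section VI.6]{JS}. The functions
$\beta$ and $q$ below, and the idea of working with a modular on simple
integrands, are found in \cite{RR,KW} and also in \cite{Ri}.

Section~\ref{s2} fixes the setting. Section~\ref{s3} contains the two
inequalities and the computation for simple integrands. The criterion is proved
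in Section~\ref{s4}, where we also give the counterexamples. As in \cite{CK}, the
characteristics of $M$ are part of the data of the criterion; to keep the paper
self-contained, we construct them in Section~\ref{s5}.

\section{Preliminaries}\label{s2}

We work on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\in\R},P)$ under the
usual conditions, with predictable $\sigma$-field $\cP$ on
$\bar\Omega=\Omega\times\R$. Let $(E,\cE)$ be a Lusin space,
$\tilde\Omega=\bar\Omega\times E$ and $\tP=\cP\otimes\cE$. A predictable
\emph{function} is a real $\tP$-measurable function on $\tilde\Omega$, while a
predictable \emph{process} does not depend on $x\in E$. We put
$\|Y\|_0=\E[|Y|\wedge1]$ and write $\Var(Z)$ for the variation process of $Z$. A
\emph{strict} random measure is a kernel $A(\omega;\dd t,\dd x)$, and
$W*A_t=\int_{(-\infty,t]\times E}W\,\dd A$ is the pathwise integral. Other
notation follows \cite{JS}.

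Fix predictable sets $\tilde O_k=O_k\times E_k\uparrow\tilde\Omega$, and let $\tP_M$
consist of the sets in $\tP$ that lie in some $\tilde O_k$. A \emph{random measure}
is a map $M\colon\tP_M\to L^0$ which is $\sigma$-additive in probability, such that
$M(D)$ is $\cF_t$-measurable if $D\subseteq\Omega\times(-\infty,t]\times E$, and
$M(D\cap(\Lambda\times\R\times E))=1_\Lambda M(D)$ if $\Lambda\in\cF_t$ and
$D\subseteq\Omega\times(t,\infty)\times E$.

A \emph{simple} integrand is a finite sum $S=\sum_ia_i1_{D_i}$ with $a_i\in\R$ and
$D_i\in\tP_M$, and $\int S\,\dd M=\sum_ia_iM(D_i)$. Every predictable function $H$
has an \emph{approximating sequence}, by which we mean simple integrands $S_n$
with $|S_n|\le|H|$ and $S_n\to H$ pointwise. The Daniell mean of $H$ is
\[
\|H\|^\DD=\sup\Big\{\Big\|\int S\,\dd M\Big\|_0\colon
S\text{ simple},\ |S|\le|H|\Big\}.
\]
The integral extends by continuity to the closure $L^{1,0}(M)$ of the simple
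integrands under this mean. The following facts belong to the construction of
the integral, see \cite{BJ}, \cite[Theorems 3.2.24 and 3.4.10]{Bi} and
\cite[Example 3.1]{BGP}.

\begin{theorem}\label{basic}
\begin{enumerate}
\item[(1)] A predictable function $H$ is in $L^{1,0}(M)$ if and only if
$\|rH\|^\DD\to0$ as $r\to0$.
\item[(2)] If predictable functions $H_n$ converge pointwise to $H$ and
$|H_n|\le|F|$ with $F\in L^{1,0}(M)$, then $\|H_n-H\|^\DD\to0$.
\item[(3)] For $F\in L^{1,0}(M)$, the process
$(F\cdot M)_t=\int1_{(-\infty,t]}F\,\dd M$ has a version which is a semimartingale
on $[-\infty,\infty]$, starts from $0$ and does not jump at $\infty$. Moreover,
$G\cdot(F\cdot M)=(GF)\cdot M$ for bounded predictable processes $G$.
\end{enumerate}
\end{theorem}

All semimartingales below are of the kind described in (3). After a
deterministic change of time they are ordinary semimartingales on $[0,1]$. We set
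$\|X\|_\SM=\sup_G\|(G\cdot X)_\infty\|_0$, where $G$ ranges over the predictable
processes with $|G|\le1$.

The extended class is defined for predictable functions $H$ such that
\begin{equation}\label{reg}
\kappa H\in L^{1,0}(M)\quad\text{for some predictable process }\kappa>0.
\end{equation}
Such an $H$ belongs to $L^0(M)$ if $\|rH\|_M\to0$ as $r\to0$, where
\[
\|H\|_M=\sup\Big\{\Big\|\int GH\,\dd M\Big\|_0\colon
G\text{ a predictable process},\ |G|\le1,\ GH\in L^{1,0}(M)\Big\}.
\]
This is the definition in \cite[(2.6)--(2.8)]{CK}. For $F\in L^{1,0}(M)$ we have
\begin{equation}\label{norms}
\Big\|\int F\,\dd M\Big\|_0\le\|F\cdot M\|_\SM=\|F\|_M\le\|F\|^\DD.
\end{equation}
We abbreviate $X^D=1_D\cdot M$ for $D\in\tP_M$.

\begin{definition}
$M$ has \emph{different times of discontinuity} if $X^{O_k\times U}$ and
$X^{O_k\times U'}$ have a.s.\ no common jump, for every $k$ and all disjoint
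measurable $U,U'\subseteq E_k$. It is \emph{orthogonal} if the continuous
martingale parts of any two such processes have zero covariation.
\end{definition}

\emph{From now on $M$ has different times of discontinuity.} Let $\tau$ be a
truncation function, that is, a bounded Borel function with $\tau(y)=y$ near $0$.
The characteristics of a semimartingale $X$ are denoted by $(B^X,C^X,\nu^X)$. Thus
$C^X=[X^\cc]$, $\nu^X$ compensates the jump measure, and $B^X$ is the predictable
finite variation part of
\[
X(\tau)=X-\sum_{s\le\,\cdot}\big(\Delta X_s-\tau(\Delta X_s)\big).
\]

The characteristics of $M$ are written as $B=b\,A$, $\nu=K(t,x,\dd y)\,A(\dd t,\dd x)$
and $C$. Here $A$ is a positive predictable strict random measure, $b$ is a
predictable function, and $K$ is a predictable kernel with
$\int(1\wedge y^2)\,K(\dd y)<\infty$. They are defined by the requirements that
\begin{equation}\label{char}
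B^{X^D}=(1_Db)*A,\qquad g*\nu^{X^D}=\Big(1_D\int g(y)\,K(\dd y)\Big)*A
\end{equation}
and $C(D;D')=[(X^D)^\cc,(X^{D'})^\cc]_\infty$, for all $D,D'\in\tP_M$ and all Borel
$g\ge0$ with $g(0)=0$. If $M$ is orthogonal, $C$ also denotes the strict random
measure with $C(D;D)=1_D*C_\infty$. Only these defining identities will be used.

For $a\in\R$ we put, suppressing $(\omega,t,x)$,
\[
\beta(a)=ab+\int\big(\tau(ay)-a\tau(y)\big)K(\dd y),\qquad
q(a)=\int\big(1\wedge(ay)^2\big)K(\dd y).
\]
If $\tau$ is replaced by $\tau'$, then $b$ changes by $\int(\tau'-\tau)\,\dd K$.
Hence $\beta(a)$ changes by $\int(\tau'-\tau)(ay)\,K(\dd y)$, which is bounded in
modulus by a constant times $q(a)$. Since $q(H)*A_\infty<\infty$ is among the
conditions in each of our criteria, they do not depend on the truncation
function. We may therefore take
\[
\tau(y)=(y\wedge1)\vee(-1),\qquad\text{so that}\qquad\tau(y)^2=1\wedge y^2.
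\]

\section{Estimates in terms of predictable characteristics}\label{s3}

For a semimartingale $X$ consider the increasing process
\[
\Gamma^X=\Var(B^X)+C^X+\tau^2*\nu^X.
\]
Its jumps are at most $2$, because $\nu^X(\{t\}\times\R)\le1$ and
$\Delta B^X_t=\int\tau(y)\,\nu^X(\{t\}\times\dd y)$.

\begin{theorem}\label{est}
For every semimartingale $X$ and $0<r\le1$,
\begin{equation}\label{two}
\|X_\infty\|_0^2\le16\,\|\Gamma^X_\infty\|_0,\qquad
\|r^2\,\Gamma^X_\infty\|_0\le16\,\|rX\|_\SM.
\end{equation}
\end{theorem}

The proof uses two classical stopping estimates. The first gives both
inequalities, with $\Gamma^X$ appearing once as the dominating process and once as
the dominated one.

\begin{lemma}\label{stop}
\begin{enumerate}
\item[(1)] Let $0\le Y\le Z+N$, where all three processes are adapted, c\`adl\`ag
and start from $0$, $N$ is a local martingale and $|\Delta Z|\le2$. Then
$\|Y_\infty\|_0\le4\|Z_T\|_0$ for some stopping time $T\le\infty$.
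\item[(2)] Every semimartingale satisfies $\|[X]_\infty\|_0\le3\|X\|_\SM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T=\inf\{t\colon|Z_t|\ge1\}$. Then $|Z|\le3$ up to and including time $T$.
Localizing $N$ and using Fatou's lemma, we get $\E Y_T\le\E Z_T\le3\|Z_T\|_0$. As
$T=\infty$ on $\{|Z_T|<1\}$,
\[
\|Y_\infty\|_0\le\E Y_T+P[|Z_T|\ge1]\le4\|Z_T\|_0.
\]

(2) Let $T=\inf\{t\colon|X_t|\ge1\}$ and $G=X_-1_{(-\infty,T]}$, so that $|G|\le1$.
On $\{|X_T|<1\}$ we have $T=\infty$ and $[X]_\infty=X_T^2-2(G\cdot X)_\infty$. Hence
$[X]_\infty\wedge1\le(|X_T|\wedge1)+2(|(G\cdot X)_\infty|\wedge1)$ a.s., and we take
expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{est}]
Let $f(z)=z^2/(1+z^2)$. By It\^o's formula \cite[Theorem II.2.42]{JS}, $f(X)$ is
the sum of a local martingale and
\[
f'(X_-)\cdot B^X+\tfrac12f''(X_-)\cdot C^X
+\big(f(X_-+y)-f(X_-)-f'(X_-)\tau(y)\big)*\nu^X.
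\]
Since $0\le f\le1$, $|f'|\le1$ and $|f''|\le2$, the last integrand is at most
$2\tau(y)^2$ in modulus, and the whole expression is at most $2\Gamma^X$. We apply
Lemma~\ref{stop}(1) to $Y=f(X)/2$ and $Z=\Gamma^X$. As $(|z|\wedge1)^2\le2f(z)$,
\[
\|X_\infty\|_0^2\le2\,\E f(X_\infty)=4\|Y_\infty\|_0\le16\|\Gamma^X_\infty\|_0.
\]

For the second inequality, choose a predictable process $G$ with values $\pm1$
and $G\cdot B^X=\Var(B^X)$, cf.\ \cite[Proposition I.3.13]{JS}, and put
\[
W=G\cdot X(\tau)+C^X+\sum_{s\le\,\cdot}\tau(\Delta X_s)^2.
\]
Then $W-\Gamma^X$ is a local martingale and $|\Delta W|\le2$. From
$|y-\tau(y)|+\tau(y)^2\le y^2$ we obtain $|W|\le|G\cdot X|+[X]$. Now
Lemma~\ref{stop}, with $Y=r^2\Gamma^X$ and $Z=r^2W$, gives
\[
\|r^2\Gamma^X_\infty\|_0\le4\|r^2W_T\|_0
\le4\big(\|(G\cdot rX)_T\|_0+\|[rX]_\infty\|_0\big)\le16\|rX\|_\SM.\qedhere
\]
\end{proof}

We return to $M$ and begin with its second characteristic. For
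$F,F'\in L^{1,0}(M)$ set
\begin{equation}\label{CFF}
C(F;F')=[(F\cdot M)^\cc,(F'\cdot M)^\cc]_\infty.
\end{equation}
By Lemma~\ref{stop}(2), \eqref{norms} and the Kunita--Watanabe inequality, this
bilinear map into $L^0$ is continuous for the Daniell mean. So $F$ is integrable
w.r.t.\ the $L^0$-valued measure $D\mapsto C(1_D;F')$, with integral $C(F;F')$, and
the same holds in the other argument. Thus \eqref{CFF} is the iterated integral
$\int(F;F')\,\dd C$ w.r.t.\ the bimeasure $C$, taken in either order. A pathwise
iterated integral has the same value, since it equals
$\lim_m\lim_nC(S_m;S'_n)$ for approximating sequences of $F$ and $F'$.

The next lemma is the only place where the assumption on the times of
discontinuity enters.

\begin{lemma}\label{simple}
\begin{enumerate}
\item[(1)] If $D,D'\in\tP_M$ are disjoint, then $X^D$ and $X^{D'}$ have a.s.\ no
common jump. If $M$ is orthogonal, then also $[(X^D)^\cc,(X^{D'})^\cc]=0$.
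\item[(2)] For a simple integrand $S$, the variable $\Gamma^{S\cdot M}_\infty$ equals
\begin{equation}\label{Gamma}
\Gamma(S):=\Var\big(\beta(S)*A\big)_\infty+C(S;S)+q(S)*A_\infty.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show that for all predictable $D,D'\subseteq\tilde O_k$,
\begin{equation}\label{product}
\Delta X^D\,\Delta X^{D'}=\Delta X^{D\cap D'}\,\Delta X^{\tilde O_k}.
\end{equation}
If $D=O_k\times U$ and $D'=O_k\times U'$, split $E_k$ into the four cells generated
by $U$ and $U'$. Mixed products vanish by assumption, so both sides equal
$(\Delta X^{D\cap D'})^2$. Multiplication by $1_{R\cap R'}$ gives \eqref{product} for
predictable rectangles $R\times U$ and $R'\times U'$. Both sides are additive in
each set. Moreover, if $D_n\downarrow\varnothing$, then
$\sup_t|\Delta X^{D_n}_t|^2\le[X^{D_n}]_\infty\to0$ in probability, by
Lemma~\ref{stop}(2) and Theorem~\ref{basic}(2). Two applications of Dynkin's lemma
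prove \eqref{product}. For orthogonal $M$, the same argument and the
Kunita--Watanabe inequality give
$[(X^D)^\cc,(X^{D'})^\cc]=[(X^{D\cap D'})^\cc,(X^{\tilde O_k})^\cc]$.

(2) Write $S=\sum_ia_i1_{D_i}$ with disjoint $D_i$, and put $X=S\cdot M$ and
$X^i=X^{D_i}$. By (1), $g(\Delta X)=\sum_ig(a_i\Delta X^i)$ whenever $g(0)=0$. Hence
$\tau(\Delta X)^2=\sum_i\tau(a_i\Delta X^i)^2$ and
\[
X(\tau)=\sum_i\Big(a_iX^i(\tau)
+\sum_{s\le\,\cdot}\big(\tau(a_i\Delta X^i_s)-a_i\tau(\Delta X^i_s)\big)\Big).
\]
Taking compensators and using \eqref{char}, we find $\tau^2*\nu^X=q(S)*A$ and
$B^X=\beta(S)*A$.
\end{proof}

\section{The integrability criterion}\label{s4}

The following conditions are those of \cite[Theorem 4.1]{CK}, with the same
numbers. Each is understood to hold a.s., and $\kappa$ is as in \eqref{reg}:
\begin{gather}
\int_{\R\times E}\Big|Hb+\int_\R\big(\tau(Hy)-H\tau(y)\big)K(\dd y)\Big|\,\dd A
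=|\beta(H)|*A_\infty<\infty,\label{c1}\\
\int_\R\kappa_t^{-2}\,\dd\Big(
\int\big(1_{(-\infty,t]}\kappa H;1_{(-\infty,t]}\kappa H\big)\,\dd C\Big)
=\int_\R\kappa_t^{-2}\,\dd[(\kappa H\cdot M)^\cc]_t<\infty,\label{c2}\\
\int_{\R\times E}\int_\R\big(1\wedge(Hy)^2\big)K(\dd y)\,\dd A
=q(H)*A_\infty<\infty,\label{c3}\\
\int_{\R\times E}H^2\,\dd C<\infty\qquad\text{(for orthogonal $M$)}.\label{c4}
\end{gather}
We need one more condition. Under \eqref{reg}, the functions
$H_n=H1_{\{\kappa\ge1/n\}}$ lie in $L^{1,0}(M)$, so $\beta(H_n)$ is $A$-integrable by
part (1) of the theorem below. We can then require that
\begin{equation}\tag{4.1$'$}\label{c1p}
\sup_n\Var\big(\beta(H_n)*A\big)_\infty<\infty.
\end{equation}
In terms of a disintegration $A(\dd t,\dd x)=A_t(\dd x)\bar A(\dd t)$, this reads
\[
\int_\R\Big|\int_E\beta(H)(t,x)\,A_t(\dd x)\Big|\,\bar A(\dd t)<\infty.
\]
So \eqref{c1p} does not depend on $\kappa$, and it is implied by \eqref{c1}.

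\begin{theorem}\label{main}
Let $M$ be a random measure with different times of discontinuity, with
characteristics relative to any truncation function, and let $H$ be a predictable
function.
\begin{enumerate}
\item[(1)] $H\in L^{1,0}(M)$ if and only if \eqref{c1} and \eqref{c3} hold and
\begin{equation}\label{c5}
\{C(S;S)\colon S\text{ simple},\ |S|\le|H|\}\quad\text{is bounded in probability.}
\end{equation}
\item[(2)] Suppose that $H$ satisfies \eqref{reg}. Then $H\in L^0(M)$ if and only if
\eqref{c1p}, \eqref{c2} and \eqref{c3} hold. In particular,
\eqref{c1}--\eqref{c3} imply $H\in L^0(M)$.
\item[(3)] Suppose that $M$ is orthogonal. Then \eqref{c5} is equivalent to
\eqref{c4}, and under \eqref{reg} so is \eqref{c2}. In particular,
$H\in L^{1,0}(M)$ if and only if \eqref{c1}, \eqref{c3} and \eqref{c4} hold.
\end{enumerate}
\end{theorem}

Put $\varphi=|\beta|+q$, so that \eqref{c1} and \eqref{c3} together say that
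$\varphi(H)*A_\infty<\infty$. We need the following pointwise facts, cf.\
\cite[Lemma 2.8]{RR}.

\begin{lemma}\label{point}
As functions of $a$, $\beta$ is odd, $q$ is even, and both are continuous and
vanish at $0$. For $|g|\le1$,
\[
q(ga)\le q(a),\qquad|\beta(ga)-g\beta(a)|\le q(a),\qquad\varphi(ga)\le2\varphi(a).
\]
\end{lemma}

\begin{proof}
For $a$ in a bounded set, the integrands in $\beta$ and $q$ are dominated by a
multiple of $1\wedge y^2$, which gives continuity. Next,
$\beta(ga)-g\beta(a)=\int(\tau(gay)-g\tau(ay))\,K(\dd y)$. This integrand vanishes
if $|ay|\le1$. Otherwise it is the difference of two numbers in $[-1,1]$ of the
same sign, so its modulus is at most $1$. This proves the second inequality, and
the remaining claims are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{est}, Lemma~\ref{simple}(2) and \eqref{norms}, every simple
integrand $F$ satisfies
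\begin{equation}\label{key}
\Big\|\int F\,\dd M\Big\|_0^2\le16\|\Gamma(F)\|_0,\qquad
\|r^2\Gamma(F)\|_0\le16\|rF\|_M,\quad0<r\le1.
\end{equation}

(1) Let $H\in L^{1,0}(M)$, and let $S$ range over the simple integrands with
$|S|\le|H|$. By \eqref{key}, $\sup_S\|r^2\Gamma(S)\|_0\le16\|rH\|^\DD\to0$ as
$r\to0$. So the variables $\Gamma(S)$ are bounded in probability, which gives
\eqref{c5}. Reversing the sign of $S$ on the predictable set $\{\beta(S)<0\}$
produces a simple integrand $S'$ with $|S'|=|S|$ and $\beta(S')=|\beta(S)|$. Hence
the variables $\varphi(S)*A_\infty\le\Gamma(S')$ are bounded in probability as
well. Along an approximating sequence of $H$, Fatou's lemma yields
\[
\varphi(H)*A_\infty\le\liminf_n\varphi(S_n)*A_\infty<\infty\quad\text{a.s.}
\]

Conversely, assume \eqref{c5} and $\varphi(H)*A_\infty<\infty$. Take any
$r_m\in(0,1]$ with $r_m\to0$ and any simple $S_m$ with $|S_m|\le|H|$. Then
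$\varphi(r_mS_m)\to0$ pointwise and $\varphi(r_mS_m)\le2\varphi(H)$. Therefore
\[
\Gamma(r_mS_m)\le\varphi(r_mS_m)*A_\infty+r_m^2C(S_m;S_m)\to0
\quad\text{in probability.}
\]
By \eqref{key}, $\int r_mS_m\,\dd M\to0$ in probability. Thus $\|rH\|^\DD\to0$ as
$r\to0$, that is, $H\in L^{1,0}(M)$.

(2) Let $F\in L^{1,0}(M)$. By (1), $\varphi(F)$ is a.s.\ $A$-integrable, so we can
define $\Gamma(F)$ by formula \eqref{Gamma}. Along an approximating sequence of
$F$, the functions $|\beta(S_n)-\beta(F)|+|q(S_n)-q(F)|$ tend to $0$ and are
dominated by $3\varphi(F)$. Together with the continuity of \eqref{CFF}, this
shows that $\Gamma(S_n)\to\Gamma(F)$ in probability. By Theorem~\ref{basic}(2) and
\eqref{norms}, the other terms in \eqref{key} converge too. Hence \eqref{key}
holds for all $F\in L^{1,0}(M)$.

The sets $R_n=\{\kappa\ge1/n\}$ increase to $\bar\Omega$ and do not involve $x$. We
have $\beta(H_n)=1_{R_n}\beta(H)$, $q(H_n)=1_{R_n}q(H)$ and
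$H_n\cdot M=(1_{R_n}/\kappa)\cdot(\kappa H\cdot M)$. So the three terms of
$\Gamma(H_n)$ increase to the quantities in \eqref{c1p}, \eqref{c2} and
\eqref{c3}. With $\Gamma^*=\lim_n\Gamma(H_n)$, we have to show that $H\in L^0(M)$ if
and only if $\Gamma^*<\infty$ a.s.

Since $\|rH_n\|_M\le\|rH\|_M$, the second inequality in \eqref{key} gives
\[
P[\Gamma^*=\infty]\le\lim_n\|r^2\Gamma(H_n)\|_0\le16\|rH\|_M.
\]
If $H\in L^0(M)$, the right-hand side tends to $0$ with $r$.

Conversely, let $\Gamma^*<\infty$ a.s. Take any $r_m\in(0,1]$ with $r_m\to0$ and any
predictable processes $G_m$ with $|G_m|\le r_m$ and $G_mH\in L^{1,0}(M)$. As $G_m$
does not depend on $x$, we have $(G_m\beta(H_n))*A=G_m\cdot(\beta(H_n)*A)$ and
$C(G_mH_n;G_mH_n)\le r_m^2C(H_n;H_n)$. It follows that for all $n$,
\[
\Gamma(G_mH_n)\le r_m\Gamma^*+\varepsilon_m,\qquad
\varepsilon_m=\big(|\beta(G_mH)-G_m\beta(H)|+q(G_mH)\big)*A_\infty.
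\]
By Lemma~\ref{point}, the integrand in $\varepsilon_m$ is at most $2q(H)$ and tends
to $0$ pointwise, so $\varepsilon_m\to0$ a.s. We apply the first inequality in
\eqref{key} to $G_mH_n$ and let $n\to\infty$, using Theorem~\ref{basic}(2):
\[
\Big\|\int G_mH\,\dd M\Big\|_0^2\le16\|r_m\Gamma^*+\varepsilon_m\|_0\to0
\qquad\text{as }m\to\infty.
\]
Thus $\|rH\|_M\to0$ as $r\to0$.

(3) By Lemma~\ref{simple}(1), $C(S;S)=\int S^2\,\dd C$ for simple $S$. If
$|S|\le|H|$, this is at most $\int H^2\,\dd C$, and by Fatou's lemma it converges to
$\int H^2\,\dd C$ along an approximating sequence. So \eqref{c5} is equivalent to
\eqref{c4}. Applied to $H_n$, the same limit gives $C(H_n;H_n)=\int H_n^2\,\dd C$.
Letting $n\to\infty$, we see that the quantities in \eqref{c2} and \eqref{c4} are
equal.
\end{proof}

We now show that \eqref{c1p} cannot be replaced by \eqref{c1} in part (2).

\begin{example}\label{counter}
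Let $E=\{-1,1\}$ and $\tilde O_k=\Omega\times(-k,k]\times E$, and let $A$ be the
product of Lebesgue measure and counting measure.

(1) Take $M=A$. This random measure has neither jumps nor a martingale part, so it
is orthogonal and has different times of discontinuity, with $b=1$ and $K=0$. The
function $H(t,x)=x$ satisfies \eqref{reg} with $\kappa_t=\mathrm{e}^{-|t|}$. For
every predictable process $G$ with $GH\in L^{1,0}(M)$,
\[
\int GH\,\dd M=\int_\R G_t\,\dd t-\int_\R G_t\,\dd t=0.
\]
Hence $H\in L^0(M)$ by definition. But $|\beta(H)|=1$, so \eqref{c1} fails. Also
$H\notin L^{1,0}(M)$, because $1_{\tilde O_k}\le|H|$ and $M(\tilde O_k)=4k$.

(2) The same effect occurs on a bounded time interval and with $B=0$. Let
$M(\dd t,\{x\})=\dd N^x_t-\dd t$, where $N^{-1}$ and $N^1$ are independent Poisson
processes of rate $1$ in their natural filtration. Then $b=0$, $C=0$, $K=\delta_1$
and $\beta(a)=\tau(a)-a$. The function $H(t,x)=xt^{-1}1_{(0,1]}(t)$ satisfies
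\eqref{reg} with $\kappa_t=t$ on $(0,1]$ and $\kappa_t=1$ elsewhere. On $(0,1]$ we
have $q(H)=1$ and $\beta(H)=x(1-1/t)$. So \eqref{c1p}, \eqref{c2} and \eqref{c3}
hold while \eqref{c1} fails, and $H\in L^0(M)\setminus L^{1,0}(M)$.
\end{example}

\begin{remark}[Comparison with \cite{CK}]
Theorem 4.1 of \cite{CK} states that, under \eqref{reg}, conditions
\eqref{c1}--\eqref{c3} are necessary and sufficient for $H\in L^0(M)$. For
orthogonal $M$ it adds that \eqref{c2} is equivalent to \eqref{c4} and that
$L^0(M)=L^{1,0}(M)$. Example~\ref{counter} refutes the necessity of \eqref{c1} and
the equality of the two spaces. The proof in \cite{CK} infers \eqref{c1} from the
finiteness of the first characteristic of $H\cdot M$, but this only yields
\eqref{c1p}.

Everything else is contained in Theorem~\ref{main}: the sufficiency of
\eqref{c1}--\eqref{c3}, the necessity of \eqref{c2} and \eqref{c3}, and the
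equivalence of \eqref{c2} and \eqref{c4}. The description of $L^{1,0}(M)$ that the
printed theorem gives for orthogonal $M$ is also correct, by part (3). For such
$M$, an element of $L^0(M)$ lies in $L^{1,0}(M)$ exactly when it satisfies
\eqref{c1}.
\end{remark}

\section{Construction of the characteristics}\label{s5}

The existence of the objects in which Theorem~\ref{main} is formulated is due to
\cite[Theorem 3.2]{CK}; see also \cite[Section 4]{BJ}. We give a direct argument.
It uses Theorem~\ref{est} and Lemma~\ref{simple}(1), neither of which involves the
characteristics of $M$.

\begin{theorem}
If $M$ has different times of discontinuity, there exist $b$, $K$ and $A$ satisfying
\eqref{char}. If $M$ is also orthogonal, there is a positive predictable strict
random measure $C$ with $C^{X^D}=1_D*C$ for all $D\in\tP_M$.
\end{theorem}

\begin{proof}
By Lemma~\ref{simple}(1), $B^D:=B^{X^D}$ and $\nu^{X^D}$ are additive in $D$, and so
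is $C^{X^D}$ in the orthogonal case. It therefore suffices to work on each of the
disjoint sets $\tilde O_k\setminus\tilde O_{k-1}$, where $\tilde O_0=\varnothing$.
After restricting $M$ to one of them, we have $1\in L^{1,0}(M)$, and we put
$X=1\cdot M$.

Identify $E$ with a Borel subset of $\hat E=\{0,1\}^\N$ and extend $M$ by zero. We
construct the measures on $\hat E$ and restrict them to $E$ afterwards. Let $\cU_n$
be the partition of $\hat E$ into cylinders of length $n$. In superscripts, $U$
stands for $\bar\Omega\times U$.

\emph{Jumps.} The processes $X^U$, $U\in\cU_n$, add up to $X$ and have no common
jumps. So exactly one of them jumps at $t$ if $\Delta X_t\ne0$, and none does
otherwise. In the first case the corresponding cylinders decrease, as
$n\to\infty$, to a point $\xi_t\in\hat E$. In the second case put $\xi_t=0$. The
process $\xi$ is optional, since its $n$th coordinate indicates the jumps of
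$X^{\{x\colon x_n=1\}}$. The identity
\[
\Delta X^D_t=1_D(t,\xi_t)\,\Delta X_t
\]
holds for $D=R\times U$ with $R\in\cP$ and $U$ a cylinder. It extends to all
predictable $D$ by Dynkin's lemma, as in Lemma~\ref{simple}. The optional measure
$\sum_{t\colon\Delta X_t\ne0}\delta_{(t,\xi_t,\Delta X_t)}$ is predictably
$\sigma$-finite, because the jump measure of $X$ is. Its compensator $\nu$
\cite[Theorem II.1.8]{JS} then satisfies $(1_Dg(y))*\nu=g*\nu^{X^D}$.

\emph{Drift.} By Theorem~\ref{est},
$\|r^2\Var(B^D)_\infty\|_0\le16\|r1_D\|^\DD$. Hence $D\mapsto B^D$ is
$\sigma$-additive in variation, in probability, and the variables $B^D_\infty$ are
bounded in probability. Also $B^{R\times U}=1_R\cdot B^U$. Taking a predictable Hahn
decomposition of each $B^U$, we find predictable sets $D_n$ with
\[
V^n:=\sum_{U\in\cU_n}\Var(B^U)=B^{D_n}-B^{D_n^{\,\mathrm{c}}}.
\]
So $(V^n_\infty)$ is bounded in probability. Each $V^{n+1}-V^n$ is increasing, and
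therefore $V^n$ converges a.s.\ uniformly to a predictable increasing process $V$
with $V_\infty<\infty$.

For each cylinder $U$, choose a predictable density $\rho_t(U)=\dd B^U_t/\dd V_t$
\cite[Proposition I.3.13]{JS}. Outside a predictable $P\otimes\dd V$-null set, on
which we put $\rho=0$, these countably many densities are additive in $U$ and
satisfy $\sum_{U\in\cU_n}|\rho_t(U)|\le1$ for all $n$. Cylinders are compact and
open, so $\rho_t$ extends to a signed measure on $\hat E$. The predictable strict
random measure $B(\dd t,\dd x)=\rho_t(\dd x)\,\dd V_t$ satisfies $1_D*B=B^D$ for
$D=R\times U$, and hence for all predictable $D$ by Dynkin's lemma. If $M$ is
orthogonal, the same argument with $C^{X^D}$ in place of $B^D$ produces $C$.

\emph{Densities.} The last step is standard, cf.\ \cite[Proposition II.2.9]{JS}.
Put $A=|B|+\int\tau(y)^2\,\nu(\cdot,\dd y)$ and $w=\exp(-1*A)$. Then $w$ is
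predictable and strictly positive, and $w*A_\infty\le1$. So
$D\mapsto\E[(w1_D)*A_\infty]$ is a finite measure on $\tP$. Form the corresponding
measures from $B$ and $\tau^2\nu$. The Radon--Nikodym theorem and disintegration
w.r.t.\ the first measure give a predictable function $b$ and a predictable kernel
$\tau(y)^2K(\dd y)$ of mass at most $1$. Predictable strict random measures are
determined by such expectations, so $B=b\,A$ and $\nu=K\,A$ a.s. This is
\eqref{char}.
\end{proof}

\end{document}
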